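\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\title[Evaluation of twisted modular $L$-functions]{On the evaluation of twisted modular $L$-functions in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed holomorphic or Maass cusp form $f$ and any primitive character $\chi$ modulo $q$, we compute $L(s,f\otimes\chi)$ to within any fixed negative power of $q$ in time $O(q^{26/27})$. A power saving over the square root of the conductor was previously known for moduli with a suitable factorization, but not for prime moduli.
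\end{abstract}

\maketitle

\section{Introduction}

Let $(\lambda(n))$ be the normalized Fourier coefficients of a fixed cusp form $f$ on $\Gamma_1(N)$. For a primitive Dirichlet character $\chi$ modulo $q$, the series
\begin{equation*}
L(s,f\otimes\chi)=\sum_{n\geqslant 1}\frac{\lambda(n)\chi(n)}{n^s}
\end{equation*}
extends to an entire function, whose conductor is of size $q^2$. The approximate functional equation expresses its value at a given point as a sum of $q^{1+o(1)}$ terms, and this is the usual way to compute it \cite{Rub}. Modular symbols lead to the same number of terms. A basic problem in computational number theory is to find out when an individual $L$-value can be obtained with a power saving over the square root of the conductor.

In the $t$-aspect such savings are known. Sch\"onhage \cite{Sch} evaluated $\zeta(1/2+it)$ in time $t^{3/8+o(1)}$, Hiary \cite{Hi1} lowered the exponent to $4/13$, and Vishe \cite{Vi1} evaluated $L(1/2+it,f)$ in time $t^{7/8+o(1)}$. In the $q$-aspect the known savings depend on how $q$ factors. Hiary \cite{Hi2} computed Dirichlet $L$-functions in time $q^{1/3+o(1)}$ for sufficiently power-full moduli. The result closest to ours is due to Vishe \cite{Vi2}, whose algorithm for $L(1/2,f\otimes\chi)$ runs in time $q^{5/6+o(1)}$ when $q$ is highly composite. Neither method gains anything when $q$ is prime. Leaving aside real characters at the central point, where Waldspurger's formula is available, we know of no earlier bound better than $q^{1+o(1)}$ for computing $L(s,f\otimes\chi)$ with $q$ prime.

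Here we obtain a power saving for every modulus. The problem reduces to summing $\chi(x)$ against the values of $f$ at $q$ equally spaced points of a closed horocycle. Vishe's idea, which we also use, is that short pieces of this horocycle nearly repeat, so that the values of $f$ can be read from a small table. The values of $\chi$ do not repeat when $q$ is prime, and there are still $q$ products to be added. We use a Farey dissection to write $x\equiv w/r\pmod q$, where $r$ is small and $w$ lies in a set of $q^{21/22+o(1)}$ integers. The sum over all $r$ can then be arranged as a family of dense matrix products, and the saving comes from fast rectangular matrix multiplication.

The multipliers $r$ play the part of the amplifier in the subconvexity theorem of Duke, Friedlander and Iwaniec \cite{DFI}. Hiary \cite{Hi2} pointed out the parallel between subconvexity and fast algorithms, and observed that the Cauchy--Schwarz inequality has no simple computational analogue. In our argument its place is taken by matrix multiplication. The use of rectangular matrix products to evaluate many sums at once is familiar in complexity theory, see \cite{Cop,Wil}. Our sorting of horocycle pieces by a denominator and a modular inverse resembles the sorting of arcs in the method of Bombieri and Iwaniec \cite{BI}.

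To be specific, $f$ will be either a holomorphic cusp form of weight $\kappa\geqslant 1$ or an even or odd Maass cusp form of weight zero, with expansion
\begin{equation}\label{1.1}
\sum_{n\geqslant 1}\lambda(n)n^{(\kappa-1)/2}e\big(n(x+iy)\big),\quad\mbox{respectively}\quad
\sum_{n\neq 0}\lambda(n)\sqrt y\,K_\nu(2\pi|n|y)e(nx),
\end{equation}
where $e(z)=e^{2\pi iz}$. It need not be a Hecke eigenform. The algorithm is given $\nu$ and the first $O(\log q)$ Fourier coefficients of $f$ at each cusp, to $O(\log q)$ binary places. As in \cite{Hi2}, the character is given by its values on generators of the groups $(\Z/p^e\Z)^\times$ with $p^e\,\|\,q$. Time is measured in bit operations on a random access machine.

Denote by $\omega_*$ the infimum of the numbers $c$ such that an $n\times\lceil n^{1/2}\rceil$ matrix and an $\lceil n^{1/2}\rceil\times n$ matrix over $\Q$ can be multiplied with $O(n^c)$ arithmetic operations. One has
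\begin{equation}\label{1.2}
2\leqslant\omega_*<2.045,
\end{equation}
the upper bound being due to Le Gall and Urrutia \cite{LU}. Our main result is the following.

\begin{thm}\label{Thm1}
Fix $f$ as above, $s\in\Q(i)$, and $A,\eps>0$. There is a deterministic algorithm which, given any $q$ and any primitive character $\chi$ modulo $q$, computes $L(s,f\otimes\chi)$ with error at most $q^{-A}$ in time
\begin{equation*}
O\big(q^{(13+4\omega_*)/22+\eps}\big).
\end{equation*}
In particular this can be done in time $O(q^{26/27})$.
\end{thm}

Since it rests on asymptotically fast matrix multiplication, the algorithm is not meant for practical use. In the last section we apply it to twists of an elliptic curve by characters of fixed order, where it determines the algebraic part of the central value exactly.

\section{Basic properties of cusp forms and characters}

Throughout, $q$ is large, and implied constants may depend on $f,s,A,\eps$. To \emph{compute} a number means to approximate it to within $q^{-B}$, for any prescribed constant $B$. An error is \emph{negligible} if it can be made that small.

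\subsection{The integral representation}
In $G=\SL_2(\R)$ consider the matrices
\begin{equation*}
u(x)=\left(\begin{matrix}1&x\\0&1\end{matrix}\right),\quad
v(x)=\left(\begin{matrix}1&0\\x&1\end{matrix}\right),\quad
a(y)=\left(\begin{matrix}y^{1/2}&0\\0&y^{-1/2}\end{matrix}\right),\quad
J=\left(\begin{matrix}0&-1\\1&0\end{matrix}\right).
\end{equation*}
They satisfy
\begin{equation}\label{2.1}
a(y)u(x)=u(xy)a(y),\qquad v(x)a(y)=a(y)v(xy).
\end{equation}

We lift $f$ to a function $\phi$ on $\Gamma_1(N)\backslash G$. In the holomorphic case put $\phi(g)=(ci+d)^{-\kappa}f(gi)$, where $(c,d)$ is the bottom row of $g$. In the Maass case define $\mathfrak a\in\{0,1\}$ by $\lambda(-n)\chi(-n)=(-1)^{\mathfrak a}\lambda(n)\chi(n)$, and put
\begin{equation*}
\phi(g)=f(gi)\quad\mbox{if $\mathfrak a=0$},\qquad
\phi(g)=\frac{d}{dx}f\big(gu(x)i\big)\Big|_{x=0}\quad\mbox{if $\mathfrak a=1$}.
\end{equation*}
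Let $\cF$ be the set of functions $g\mapsto\phi(\sigma g)$ and $g\mapsto\phi(\sigma gJ^{-1})$ with $\sigma\in\SL_2(\Z)$. This set is finite, and its members are left invariant under $\Gamma:=\Gamma(N)$.

\begin{lem}\label{Lforms}
Let $\Phi\in\cF$.
\begin{enumerate}
\item[(i)] For every left invariant differential operator $D$ on $G$, the function $D\Phi$ is bounded. Moreover $D\Phi(u(x)a(y))\ll_{D,M}y^{-M}$ for $y\geqslant 1$ and every $M$.
\item[(ii)] If the entries of $g$ are $\ll q^{O(1)}$, then $\Phi(g)$ can be computed in time $(\log q)^{O(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the rapid decay of cusp forms and of their derivatives, see \cite{Bor}. It shows that $g$ is needed only to $O(\log q)$ binary places, and that when $\mathfrak a=1$ the derivative can be replaced by a difference quotient. For (ii) it therefore suffices to evaluate $f$. Gauss reduction moves the argument into the standard fundamental domain of $\SL_2(\Z)$. There the terms of the expansion of $f$ at the appropriate cusp decay exponentially, so $O(\log q)$ of them are enough.
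\end{proof}

For $\Phi\in\cF$, $\alpha\in[0,1)\cap N^{-1}\Z$ and $y>0$, define
\begin{equation}\label{2.2}
S(\Phi,\chi,\alpha,y)=\sum_{0\leqslant x<q}\chi(x)e(\alpha x)\,\Phi\big(u(x/q)a(y)\big),
\end{equation}
and put $\Theta(y)=S(\phi,\bar\chi,0,y)$.

Small values of $y$ are related to large ones as follows. For $(x,q)=1$, let $x'\in[0,q)$ satisfy $xx'\equiv-1\pmod q$. Multiplying out the matrices, one finds
\begin{equation*}
u(x/q)a(y)=\left(\begin{matrix}x&-(1+xx')/q\\ q&-x'\end{matrix}\right)u(x'/q)\,a\bigg(\frac1{q^2y}\bigg)J^{-1}.
\end{equation*}
The first factor on the right lies in $\SL_2(\Z)$. Its coset in $\Gamma_1(N)\backslash\SL_2(\Z)$ is determined by its bottom row modulo $N$, hence by the class $c$ of $x'$ modulo $N$. Since $\bar\chi(x)=\chi(-1)\chi(x')$, detecting this class with additive characters gives
\begin{equation}\label{2.3}
\Theta(y)=\frac{\chi(-1)}N\sum_{\substack{c\bmod N\\ (c,q,N)=1}}\ \sum_{0\leqslant j<N}e\bigg(-\frac{jc}N\bigg)\,
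S\bigg(\Phi_c,\chi,\frac jN,\frac1{q^2y}\bigg),
\end{equation}
with explicitly known $\Phi_c\in\cF$. By Lemma \ref{Lforms} it follows that, for all $j$ and $M$,
\begin{equation}\label{2.4}
\bigg(y\frac d{dy}\bigg)^{j}\Theta(y)\ll_{j,M}q\min\big\{1,\,y^{-M},\,(q^2y)^M\big\}.
\end{equation}

Because $\chi$ is primitive, $\sum_{x\bmod q}\bar\chi(x)e(nx/q)=\tau(\bar\chi)\chi(n)$ for all $n$, where the Gauss sum $\tau(\bar\chi)$ has modulus $\sqrt q$. Inserting \eqref{1.1} and integrating term by term, we obtain for large $\operatorname{Re}s$
\begin{equation}\label{2.5}
\int_0^\infty\Theta(y)\,y^{s-1/2}\,\frac{dy}y=\tau(\bar\chi)\,L_\infty(s)\,L(s,f\otimes\chi).
\end{equation}
Here $L_\infty(s)=(2\pi)^{-s-(\kappa-1)/2}\,\Gamma\big(s+\frac{\kappa-1}2\big)$ in the holomorphic case, and
\begin{equation*}
L_\infty(s)=\frac{(2i)^{\mathfrak a}}{2\pi^{s}}\,\Gamma\bigg(\frac{s+\mathfrak a+\nu}2\bigg)\Gamma\bigg(\frac{s+\mathfrak a-\nu}2\bigg)
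\end{equation*}
in the Maass case. The integral is entire by \eqref{2.4}, and so is $1/L_\infty$. Thus \eqref{2.5} determines $L(s,f\otimes\chi)$ for every $s$.

\subsection{Computational tools}

\begin{lem}\label{Lchar}
After a precomputation taking time $O(q^{3/4+\eps})$, each value of $\chi$ can be computed in time $(\log q)^{O(1)}$. The Gauss sum $\tau(\chi)$ can then be computed in time $O(q^{1/2+\eps})$.
\end{lem}

\begin{proof}
Factor $q$ by trial division and consider the component of $\chi$ modulo $p^e$. By \cite[Section 4]{Hi2}, its values can be computed in time $(\log q)^{O(1)}$ after a precomputation of length $p(\log q)^{O(1)}$. This is sufficient when $e\geqslant 2$, because then $p\leqslant\sqrt q$.

When $e=1$, store the first $\lceil p^{3/4}\rceil$ powers of the given primitive root. A discrete logarithm then takes $O(p^{1/4})$ giant steps, so we can tabulate the logarithms of all nonzero integers in $[-\sqrt p,\sqrt p]$. Given $n$ prime to $p$, let $b/d$ be the last convergent of $n/p$ with $d\leqslant\sqrt p$. Then $0<|dn-bp|<\sqrt p$, and the logarithm of $n$ is a difference of two entries of the table.

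For the Gauss sum, Poisson summation gives
\begin{equation*}
U(\theta):=\sum_{n\in\Z}\chi(n)e^{-\pi n^2/q}e(n\theta)
=\frac{\tau(\chi)}{\sqrt q}\sum_{n\in\Z}\bar\chi(n)e^{-\pi(n-q\theta)^2/q}.
\end{equation*}
Up to a negligible error, each side has $O(\sqrt q\log q)$ terms. Let $K\asymp\sqrt q\log q$ be a power of two. The mean of $U(j/K)e(-j/K)$ over $j$ modulo $K$ is $1+o(1)$. One fast Fourier transform therefore finds $j$ with $|U(j/K)|\geqslant 1/2$. At $\theta=j/K$ the quotient of the two sums gives $\tau(\chi)$.
\end{proof}

Let $\eta\asymp q^{-\eps}$ be a negative power of two, and let $M$ be a large fixed integer. On each interval $[\eta n,\eta(n+1))$, approximate a smooth function $F$ by its Lagrange polynomial with nodes $\eta n,\ldots,\eta(n+M-1)$. This gives
\begin{equation}\label{2.6}
F(x)=\sum_{t\in\eta\Z}\Lambda(x-t)F(t)+O_M\Big(\eta^M\sup_{|x'-x|\leqslant M\eta}|F^{(M)}(x')|\Big),
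\end{equation}
where $\Lambda$ is an explicit piecewise polynomial function, supported in $[-M\eta,M\eta]$ and of size $O_M(1)$. For functions of several variables we apply \eqref{2.6} to each variable in turn, and we write $\Lambda(z)=\Lambda(z_1)\Lambda(z_2)\Lambda(z_3)$ for $z\in\R^3$.

\begin{lem}\label{Lmatrix}
An $H^2\times H^4$ matrix and an $H^4\times H^4$ matrix, whose entries are Gaussian integers with $O(\log H)$ digits, can be multiplied exactly in time $O(H^{4\omega_*+\eps})$.
\end{lem}

\begin{proof}
The exponent of a rectangular matrix product equals the exponent of its tensor rank, and it is unchanged when the three dimensions are permuted, see \cite{BCS,LR}. So for some fixed $H_0$ the product with $H=H_0$ has a bilinear algorithm over $\Q$ with at most $H_0^{4\omega_*+\eps/2}$ multiplications. Clear its denominators and apply it recursively to the real and imaginary parts. The depth of the recursion is $O(\log H)$, so all intermediate integers have $O(\log H)$ digits.
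\end{proof}

\section{Farey arcs and pieces of horocycles}

From now on $H$ is the power of two with $q^{1/22}\leqslant H<2q^{1/22}$, and
\begin{equation*}
T=H^4.
\end{equation*}
An integer matrix $m$ of positive determinant will also stand for the element $(\det m)^{-1/2}m$ of $G$.

\subsection{Shortening the range of the character}

\begin{lem}\label{Lfarey}
One can list, in time $O(H^{2+\eps})$, a family $\cA$ of at most $H^2$ triples $(r,b,I)$, where $0\leqslant b\leqslant r$ and $1\leqslant r\leqslant H$ are integers and $I\subset[-q,q]$ is an interval, with the following properties.
\begin{enumerate}
\item[(i)] The union of the intervals $I$ has measure $O(q^{1+\eps}/H)$.
\item[(ii)] The sum $S(\Phi,\chi,\alpha,y)$ is equal to
\begin{equation}\label{3.1}
\sum_{(r,b,I)\in\cA}\frac{\bar\chi(r)}r\sum_{j=0}^{r-1}\sum_{w\in I\cap\Z}\chi(w)\,e\bigg(\frac{(j+\alpha)(w+bq)}r\bigg)
\Phi\Big(\big(\begin{smallmatrix}1&b\\0&r\end{smallmatrix}\big)u(w/q)a(ry)\Big).
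\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Cut $[0,1)$ at the mediants of consecutive Farey fractions of order $H$. This produces at most $H^2$ half-open arcs. Consecutive denominators have sum greater than $H$, so the points $\theta$ of the arc belonging to $P/Q$ satisfy $|Q\theta-P|<1/H$.

For each arc write $Q=dr$, where $(r,q)=1$ and every prime factor of $d$ divides $q$. Write also $P=db+b_0$ with $0\leqslant b_0<d$. Let $I$ be the image of the arc under the map $\theta\mapsto q(r\theta-b)$. Then
\begin{equation*}
\bigg|w-\frac{b_0q}d\bigg|<\frac q{dH},\qquad\forall w\in I.
\end{equation*}
Hence the intervals with a given $d$ cover a set of measure at most $2q/H$. The number of possible $d$ is at most
\begin{equation*}
H^{\eps}\prod_{p\mid q}(1-p^{-\eps})^{-1}\ll q^\eps,
\end{equation*}
which proves (i).

The map $x\mapsto w=rx-bq$ is a bijection from the integers $x$ with $x/q$ in the arc onto the integers $w\in I$ with $r\mid w+bq$. For such $x$ and $w$ we have
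\begin{equation*}
\chi(x)=\bar\chi(r)\chi(w),\qquad u(x/q)a(y)=\big(\begin{smallmatrix}1&b\\0&r\end{smallmatrix}\big)u(w/q)a(ry).
\end{equation*}
The mean over $j$ of the exponential in \eqref{3.1} equals $e(\alpha x)$ when $r\mid w+bq$, and vanishes otherwise. This proves (ii).
\end{proof}

\subsection{Coordinates for a piece of horocycle}
A pair of successive convergents brings any point of a closed horocycle into a standard position.

\begin{lem}\label{Lconv}
Let $\theta\in[-1,1]\cap q^{-1}\Z$, and let $Y\in[q^{-1},q^2]$ be a rational number with $O(\log q)$ digits. In time $(\log q)^{O(1)}$ one can find $\gamma\in\SL_2(\Z)$, an integer $k=O(\log q)$, and rational numbers $\mu,\xi\in[-1,1]$, $\rho\in[1,2)$, such that
\begin{equation}\label{3.2}
u(\theta)a(Y)=\gamma\,a(2^k)\,v(\mu)a(\rho)u(\xi).
\end{equation}
\end{lem}

\begin{proof}
Let $P_n/Q_n$ be the convergents of $\theta$, with $P_{-1}=1$, $Q_{-1}=0$ and $Q_0=1$. Take the largest $n\geqslant 0$ for which $Q_{n-1}Q_n\leqslant 1/Y$, and write $P/Q=P_n/Q_n$. Either $\theta=P/Q$, or $|\theta-P/Q|\leqslant 1/(Q_nQ_{n+1})<Y$. In both cases $\xi:=(\theta-P/Q)/Y$ lies in $[-1,1]$.

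For one choice of sign, $(c,d)=\pm(Q_{n-1},-P_{n-1})$ satisfies $Pc+Qd=1$. Put $\gamma^{-1}=\big(\begin{smallmatrix}Q&-P\\c&d\end{smallmatrix}\big)$. Then
\begin{equation*}
\gamma^{-1}u(P/Q)=\left(\begin{matrix}Q&0\\c&1/Q\end{matrix}\right)=v(c/Q)a(Q^2),
\end{equation*}
and \eqref{2.1} yields $\gamma^{-1}u(\theta)a(Y)=v(c/Q)a(Q^2Y)u(\xi)$. Write $Q^2Y=2^k\rho$ with $\rho\in[1,2)$. As $1\leqslant Q\leqslant q$, we have $k=O(\log q)$. A second use of \eqref{2.1} gives \eqref{3.2} with $\mu=2^kc/Q$, and $|\mu|\leqslant Q_{n-1}Q_nY\leqslant 1$.
\end{proof}

To follow the horocycle through this point for a length $T$, one needs $\mu,\rho,\xi$ only at the scales $T^{-2},T^{-1},1$. We express this as a bound for derivatives. Given $y\geqslant 1/q$, put
\begin{equation}\label{3.3}
g(z,t)=v\bigg(\frac{z_1}{T^2}\bigg)a\bigg(\frac{z_2}T\bigg)u\bigg(z_3+\frac t{qy}\bigg),\qquad z=(z_1,z_2,z_3).
\end{equation}

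\begin{lem}\label{Lsmooth}
Let $\Phi\in\cF$, $g_0\in G$ and $y_0\in[1/2,1]$. In the region
\begin{equation*}
T/2\leqslant z_2\leqslant 3T,\qquad |z_3|\leqslant 2,\qquad |t|\leqslant 2T,
\end{equation*}
every partial derivative of order $M$ of the function $(z,t)\mapsto\Phi\big(g_0\,g(z,t)a(y_0)\big)$ is $O_M(1)$, uniformly in $g_0,y_0,y$ and $q$.
\end{lem}

\begin{proof}
Fix $(z,t)$ in the region and put $x=z_3+t/(qy)$, so that $x=O(T)$. For small increments $(z',t')$, set $\mu'=z_1'z_2/T^3$ and $\rho'=z_2'/z_2$. By \eqref{2.1} we have $g(z+z',t+t')=g(z,t)E(z',t')$, where
\begin{equation*}
\begin{split}
E(z',t')&=u(-x)v(\mu')a(1+\rho')u(x)\,u\big(z_3'+t'/(qy)\big)\\
&=\left(\begin{matrix}1-\mu'x&-\mu'x^2\\ \mu'&1+\mu'x\end{matrix}\right)u(\rho'x)\,a(1+\rho')\,u\big(z_3'+t'/(qy)\big).
\end{split}
\end{equation*}
The quantities $\mu'$, $\mu'x$, $\mu'x^2$, $\rho'$, $\rho'x$ and $t'/(qy)$ are linear in $(z',t')$, with coefficients $O(1)$. So all derivatives of $a(y_0)^{-1}E(z',t')a(y_0)$ at the origin are bounded, and its value there is the identity. The claim follows from the chain rule and Lemma \ref{Lforms}(i).
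\end{proof}

\section{Evaluating the twisted sums}

Theorem \ref{Thm1} will follow from the next statement.

\begin{prop}\label{Pmain}
Let $\Phi\in\cF$, $\alpha\in[0,1)\cap N^{-1}\Z$, and let $y\in[q^{-1},q]$ be a rational number with $O(\log q)$ digits. Then $S(\Phi,\chi,\alpha,y)$ can be computed in time $H^{13+4\omega_*}q^{O(\eps)}$.
\end{prop}

The constant implied in the exponent $O(\eps)$ is absolute. We first carry out the precomputation of Lemma \ref{Lchar}. Next we split \eqref{3.1} into the parts $S_R$ in which $R/2<r\leqslant R$, for $R=1,2,4,\ldots,H$. It is enough to compute one such part.

\subsection{Reduction to matrix products}
Put $L=RT$, and call $I_\beta=[\beta L,(\beta+1)L)$, $\beta\in\Z$, a \emph{block}. Let $\cB$ be the set of $\beta$ for which $I_\beta$ is contained in one of the intervals $I$. It can be listed after sorting the endpoints of these intervals. The blocks are disjoint, so Lemma \ref{Lfarey}(i) gives
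\begin{equation}\label{4.1}
|\cB|\ll\frac{q^{1+\eps}}{HL}\ll\frac{H^{17}q^\eps}R.
\end{equation}
Each interval $I$ has at most $2L$ integers outside the blocks that it contains. These account for $O(H^2RL)=O(H^8)$ terms of $S_R$, which we add one by one. Denote the remaining sum by $S_R'$.

For each $\beta\in\cB$ apply Lemma \ref{Lconv} with $\theta=\beta L/q$ and $Y=Ry$. Call the resulting matrix and integer $\gamma_\beta$ and $k_\beta$, and set
\begin{equation}\label{4.2}
z_\beta=(T^2\mu,T\rho,\xi)\in[-T^2,T^2]\times[T,2T]\times[-1,1].
\end{equation}
For $w=\beta L+\ell$ with $0\leqslant\ell<L$, relations \eqref{2.1}, \eqref{3.2} and \eqref{3.3} give
\begin{equation}\label{4.3}
\begin{split}
u(w/q)a(ry)&=u(\beta L/q)\,a(Ry)\,u\bigg(\frac{\ell}{qRy}\bigg)a(r/R)\\
&=\gamma_\beta\,a(2^{k_\beta})\,g(z_\beta,\ell/R)\,a(r/R).
\end{split}
\end{equation}

Let $\cM$ be a set of representatives for the cosets $\Gamma m$ of integer matrices with $R/2<\det m\leqslant R$. We take the products of a matrix from a fixed transversal of $\Gamma\backslash\SL_2(\Z)$ with a matrix in Hermite normal form. The representative of a given matrix is then found by the Euclidean algorithm, and
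\begin{equation}\label{4.4}
|\cM|\ll\sum_{r\leqslant R}\sum_{d\mid r}d\ll H^2.
\end{equation}

We now sort the frequencies $(j+\alpha)/r$ in \eqref{3.1} into $R$ windows, by writing
\begin{equation}\label{4.5}
\frac{j+\alpha}r=\frac{h+\delta}R,\qquad h\in\{0,\ldots,R-1\},\quad 0\leqslant\delta<1.
\end{equation}
Since $r\leqslant R$, at most one $j\in\{0,\ldots,r-1\}$ corresponds to a given pair $(h,r)$. Suppose that $m\in\cM$ has determinant $r$ and that this $j$ exists. With $\delta$ as in \eqref{4.5}, define
\begin{equation*}
\begin{split}
C_h(m,\beta)&=\frac{\bar\chi(r)}r\sum_{(r,b,I)}e\bigg(\frac{(j+\alpha)(\beta L+bq)}r\bigg),\\
F_{h,m,k}(z,t)&=e(\delta t)\,\Phi\big(m\,a(2^k)\,g(z,t)\,a(r/R)\big).
\end{split}
\end{equation*}
The sum runs over the triples in $\cA$ with first entry $r$ which satisfy
\begin{equation*}
I_\beta\subset I\qquad\mbox{and}\qquad\big(\begin{smallmatrix}1&b\\0&r\end{smallmatrix}\big)\gamma_\beta\in\Gamma m.
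\end{equation*}
If there is no such $j$, we take $C_h(m,\beta)$ and $F_{h,m,k}$ to be zero. From \eqref{3.1}, \eqref{4.3}, \eqref{4.5} and the $\Gamma$-invariance of $\Phi$ we get the identity
\begin{equation}\label{4.6}
S_R'=\sum_{\beta\in\cB}\sum_{h=0}^{R-1}\sum_{m\in\cM}C_h(m,\beta)\sum_{\ell=0}^{L-1}\chi(\beta L+\ell)\,e\bigg(\frac{h\ell}R\bigg)F_{h,m,k_\beta}\bigg(z_\beta,\frac\ell R\bigg).
\end{equation}

Here $0\leqslant\ell/R<T$ and $0\leqslant\delta<1$. By Lemma \ref{Lsmooth}, the derivatives of $F_{h,m,k}$ are therefore bounded within distance $M\eta$ of the points that occur. Thus \eqref{2.6} gives
\begin{equation*}
F_{h,m,k}\bigg(z_\beta,\frac\ell R\bigg)=\sum_{z\in(\eta\Z)^3}\ \sum_{t\in\eta\Z}\Lambda(z_\beta-z)\,\Lambda\bigg(\frac\ell R-t\bigg)F_{h,m,k}(z,t)+O(\eta^M).
\end{equation*}
For each $\beta$ one has $\sum_{h,m}|C_h(m,\beta)|\leqslant|\cA|$. The total error in \eqref{4.6} is then $O(|\cB|LH^2\eta^M)=O(q^2\eta^M)$, which is negligible when $M$ is large enough.

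Finally, put
\begin{equation*}
\begin{split}
X_h(\beta,t)&=\sum_{\ell=0}^{L-1}\chi(\beta L+\ell)\,\Lambda\bigg(\frac\ell R-t\bigg)e\bigg(\frac{h\ell}R\bigg),\\
\cB(k,z)&=\{\beta\in\cB:\ k_\beta=k,\ \Lambda(z_\beta-z)\neq 0\}.
\end{split}
\end{equation*}
We have shown that, up to a negligible error,
\begin{equation}\label{4.7}
S_R'=\sum_{k,z}\sum_{h=0}^{R-1}\sum_{m\in\cM}\sum_{t}F_{h,m,k}(z,t)\,Z_{k,z,h}(m,t),
\end{equation}
where
\begin{equation}\label{4.8}
Z_{k,z,h}(m,t)=\sum_{\beta\in\cB(k,z)}C_h(m,\beta)\,\Lambda(z_\beta-z)\,X_h(\beta,t).
\end{equation}
For fixed $(k,z,h)$, the right-hand side of \eqref{4.8} is a product of two matrices.

\subsection{The running time}
In this subsection we omit factors $q^{O(\eps)}$. They absorb the powers of $\eta^{-1}$ and of $\log q$, including the cost of a single value of $\chi$ or $\Phi$.

With this convention, $t$ takes $O(T)$ values in \eqref{4.7}. By \eqref{4.2}, the pair $(k,z)$ takes $O(T^3)=O(H^{12})$ values. Each $\beta$ belongs to $O(1)$ of the sets $\cB(k,z)$. So these sets can be formed in time $O(|\cB|+H^{12})$, and
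\begin{equation}\label{4.9}
\sum_{k,z}|\cB(k,z)|\ll|\cB|.
\end{equation}
The computation has four steps.

(a) \emph{The numbers $X_h(\beta,t)$.} For given $(\beta,t)$, only $O(R)$ values of $\ell$ contribute. After collecting them modulo $R$, one fast Fourier transform of length $R$ gives $X_h(\beta,t)$ for all $h$. By \eqref{4.1} this takes total time
\begin{equation*}
\ll|\cB|\,TR\ll H^{21}.
\end{equation*}

(b) \emph{The numbers $C_h(m,\beta)$.} For given $\beta$ there are $O(RH^2)$ of them, by \eqref{4.4}. They are obtained in one pass through the triples of $\cA$ and the values of $j$. The total time is
\begin{equation*}
\ll|\cB|\,RH^2\ll H^{19}.
\end{equation*}

(c) \emph{The products \eqref{4.8}.} Divide each set $\cB(k,z)$ into groups of at most $T$ elements. Each group contributes the product of a matrix with $O(H^2)$ rows and at most $H^4$ columns by a matrix with at most $H^4$ rows and $O(H^4)$ columns. We cut these into pieces of the sizes in Lemma \ref{Lmatrix}, padding with zeros where necessary. By \eqref{4.9} and \eqref{4.1}, the number of applications of that lemma, over all $(k,z,h)$, is
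\begin{equation*}
\ll R\sum_{k,z}\bigg(1+\frac{|\cB(k,z)|}T\bigg)\ll RH^{12}+\frac{R\,|\cB|}{H^4}\ll H^{13}.
\end{equation*}
This step therefore takes time $O(H^{13+4\omega_*})$.

(d) \emph{The sum \eqref{4.7}.} It has $O(T^3\cdot R\cdot H^2\cdot T)=O(H^{19})$ terms. Each value of $F_{h,m,k}$ is computed by Lemma \ref{Lforms}(ii).

Formulas \eqref{4.7} and \eqref{4.8} involve $q^{O(1)}$ terms, each a product of four factors of size at most $q^{O(1)}$. It is thus enough to know these factors to $O(\log q)$ binary places, and the Fourier transforms in (a) lose only $O(\log q)$ places. After rounding and scaling, the entries of the matrices in (c) are Gaussian integers with $O(\log H)$ digits. Their products are computed exactly.

Since $\omega_*\geqslant 2$, step (c) dominates. This proves Proposition \ref{Pmain}. \qed

\subsection{Proof of Theorem \ref{Thm1}}
The integral in \eqref{2.5} equals $\int_\R W(t)\,dt$, where $W(t)=\Theta(e^t)e^{(s-1/2)t}$. By \eqref{2.4}, $W$ is a Schwartz function and $\int_\R|W^{(M)}|\ll_M q^{2|s|+3}$ for every $M$. Poisson summation gives, for $M\geqslant 2$,
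\begin{equation*}
\int_\R W(t)\,dt=\eta\sum_{t\in\eta\Z}W(t)+O_M\big(\eta^Mq^{2|s|+3}\big),
\end{equation*}
and the error is negligible for large $M$. By \eqref{2.4} again, so is the contribution of the $t$ with $e^t\notin[q^{-3},q]$.

It remains to compute $\Theta(y)$ at $O(\eta^{-1}\log q)$ points $y\in[q^{-3},q]$. In view of \eqref{2.4} with $j=1$, these may be rounded to rational numbers with $O(\log q)$ digits. When $y\geqslant 1/q$ we apply Proposition \ref{Pmain} with $\bar\chi$ in place of $\chi$. When $y<1/q$ we have $1/(q^2y)\in[q^{-1},q]$, and we apply it to each of the $O(1)$ sums in \eqref{2.3}. Lemma \ref{Lchar} supplies $\tau(\bar\chi)$, and \eqref{2.5} then gives $L(s,f\otimes\chi)$.

As $H\asymp q^{1/22}$, the total time is $q^{(13+4\omega_*)/22+O(\eps)}$, which is the first assertion after renaming $\eps$. The second follows from \eqref{1.2}, because
\begin{equation*}
\frac{13+4\omega_*}{22}<\frac{21.18}{22}<\frac{26}{27}.
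\end{equation*}
This completes the proof. \qed

\begin{xrem}
The algorithm saves a power of $q$ as soon as $\omega_*<9/4$. Cutting a rectangular product into square ones shows that $\omega_*\leqslant 1+\omega/2$, where $\omega$ is the usual exponent of matrix multiplication. Any bound $\omega<5/2$, such as that of Coppersmith and Winograd \cite{CW}, is therefore enough for a saving. The estimate \eqref{1.2} only affects the numerical value of the exponent.
\end{xrem}

\section{Exact central values for twists of elliptic curves}

Let $E$ be an elliptic curve over $\Q$, and let $f$ be the newform of weight two attached to it \cite{BCDT}. Write $L(E,\chi,1)=L(1/2,f\otimes\chi)$. The frequency with which these values vanish, as $\chi$ runs through characters of a fixed order, is the subject of conjectures of David, Fearnley and Kisilevsky \cite{DFK} and of Mazur and Rubin \cite{MR}. Testing for vanishing calls for an exact computation.

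By the theorem of Manin and Drinfeld \cite{Dri,Man}, there are numbers $\Omega_+,\Omega_->0$, rational multiples of the absolute values of the real and imaginary periods of $E$, such that
\begin{equation*}
2\pi\int_0^\infty f(x+iy)\,dy=\Omega_+[x]_++i\,\Omega_-[x]_-\quad\mbox{with}\quad[x]_\pm\in\Z,\qquad\forall x\in\Q.
\end{equation*}
The coefficients of $f$ are real, so $[-x]_\pm=\pm[x]_\pm$. For a primitive character $\chi$ of order $d$ with $\chi(-1)=\pm1$, consider the algebraic integer
\begin{equation*}
\cL(\chi)=\sum_{x\bmod q}\bar\chi(x)[x/q]_\pm\in\Z[e(1/d)].
\end{equation*}
Taking $\kappa=2$ and $s=1/2$ in \eqref{2.5}, we recover Birch's formula
\begin{equation}\label{5.1}
\tau(\bar\chi)L(E,\chi,1)=\begin{cases}\Omega_+\,\cL(\chi)&\mbox{if $\chi(-1)=1$,}\\ i\,\Omega_-\,\cL(\chi)&\mbox{if $\chi(-1)=-1$.}\end{cases}
\end{equation}

\begin{cor}
Fix $E$ and $d\geqslant 2$. For every primitive character $\chi$ of order $d$ and conductor $q$, the number $\cL(\chi)$ can be determined exactly in deterministic time $O(q^{26/27})$. In particular one can decide within this time whether $L(E,\chi,1)=0$.
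\end{cor}

\begin{proof}
The Galois conjugates of $\cL(\chi)$ are the numbers $\cL(\chi^j)$ with $(j,d)=1$, and each such $\chi^j$ is primitive modulo $q$. Theorem \ref{Thm1}, Lemma \ref{Lchar} and \eqref{5.1} give all of these conjugates with error $O(1/q)$. The coordinates of $\cL(\chi)$ in a fixed basis of $\Z[e(1/d)]$ are fixed linear combinations of the conjugates. They are integers, so they are recovered by rounding.
\end{proof}

\end{document}
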